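\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\Sigma_\lambda}
\newcommand{\diff}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Singular solutions of a biharmonic equation]{A short proof of the Frank--K\"onig classification of singular solutions of a biharmonic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and K\"onig classified the positive solutions of $\Delta^2u=|x|^{-\frac{n+4}2}g(|x|^{\frac{n-4}2}u)$ in $\R^n\setminus\{0\}$ for a general superlinear $g$ of at most critical growth. We give a short proof under the same hypotheses. Beyond basic real analysis and ODE theory, it uses only the Sobolev and Hardy--Littlewood--Sobolev inequalities.
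\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge5$, $m=\frac{n-4}2$ and $p=\frac{n+4}{n-4}$. This paper concerns the equation
\begin{equation}\label{pde}
\Delta^2u=|x|^{-\frac{n+4}2}\,g(|x|^mu)\qquad\text{in }\R^n\setminus\{0\},
\end{equation}
where, throughout, the nonlinearity satisfies
\begin{equation}\label{g}
\begin{cases}
g\in C^1(0,\infty),\quad g>0,\quad \lim_{s\to0}g(s)=0,\\
g(s)/s<g'(s)\le p\,g(s)/s\quad\text{for all }s>0,\\
\beta:=\lim_{s\to0}g'(s)\text{ exists and }\beta<\frac{n^2(n-4)^2}{16},\\
g(s)\ge cs^q\quad\text{for all }s\ge1,\text{ with some }q>1,\ c>0.
\end{cases}
\end{equation}
Thus $g'>0$, the quotient $g(s)/s$ increases strictly from $\beta\geq 0$ to $\infty$, and
\[
\theta(s):=s^{-p}g(s)
\]
is nonincreasing. In particular, $g(s)\le g(1)(s+s^p)$. We put $g(0)=0$ and write $f=u^p\,\theta(|x|^mu)$ for the right side of \eqref{pde}. A \emph{positive solution} is a function $0<u\in H^2_{\rm loc}(\R^n\setminus\{0\})$ satisfying \eqref{pde} in the sense of distributions. By the Sobolev inequality, $u^{2n/(n-4)}$ and $f$ are locally integrable in $\R^n\setminus\{0\}$.

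Our purpose is to give a simpler proof of the classification of Frank and K\"onig \cite{FK2}, stated below as Theorem \ref{thm:pde}. It rests on a symmetry theorem and an ODE theorem, and we prove both in full.

\begin{theorem}[Radial symmetry]\label{thm:radial}
Let $u$ be a positive solution of \eqref{pde}, and suppose that
\begin{equation}\label{alt}
u\notin L^{\frac{2n}{n-4}}(\R^n)\qquad\text{or}\qquad g'(s)<p\,g(s)/s\ \text{ for a.e. }s>0.
\end{equation}
Then $u$ is a nonincreasing function of $|x|$.
\end{theorem}

\begin{remark}\label{rem:strict}
Such a solution lies in $C^4(\R^n\setminus\{0\})$ and has $\partial u/\partial|x|<0$ everywhere.
\end{remark}

For radial functions we write $u(x)=|x|^{-m}v(\ln|x|)$. Let $k=\frac n2$ and $D=\frac{\mathrm d}{\mathrm dt}$. The Laplacian of $|x|^{-\gamma}y(\ln|x|)$ is $|x|^{-\gamma-2}(D-\gamma)(D-\gamma+n-2)y$. Using this for $\gamma=m$ and $\gamma=k$ turns \eqref{pde} into $(D^2-k^2)(D^2-m^2)v=g(v)$, that is,
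\begin{equation}\label{ode}
v^{(4)}-Av''+Bv=g(v)\quad\text{in }\R,\qquad A=m^2+k^2,\quad B=m^2k^2.
\end{equation}
Since $0<B-\beta<A^2/4$, the polynomial $\xi^2-A\xi+B-\beta$ has two roots $0<\mu<\nu$.

\begin{theorem}[Classification of ODE solutions]\label{thm:ode}
There is exactly one $a_0>0$ with $g(a_0)=Ba_0$. Every positive solution $v\in C^4(\R)$ of \eqref{ode} has $\inf v\le a_0$. For each $a\in[0,a_0]$ there is, up to translation, exactly one positive solution $v_a$ with $\inf v_a=a$. Normalized by $v_a(0)=\max v_a$, these solutions have the following properties.
\begin{enumerate}
\item[(i)] $v_{a_0}\equiv a_0$.
\item[(ii)] For $0<a<a_0$, the function $v_a$ is periodic, has one local maximum and one local minimum per period, and is even about each of them.
\item[(iii)] The function $v_0$ is even and decreasing in $|t|$, and $v_0(t)\le C_\epsilon e^{-(\sqrt\mu-\epsilon)|t|}$ for every $\epsilon>0$. If
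\begin{equation}\label{holder}
|g(s)-\beta s|\le Cs^r\quad\text{for all }s\le1,\text{ with some }r>1,\ C<\infty,
\end{equation}
then $\ell:=\lim_{|t|\to\infty}e^{\sqrt\mu|t|}v_0(t)$ exists and $0<\ell<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Classification of PDE solutions]\label{thm:pde}
Let $u$ be a positive solution of \eqref{pde}, and assume \eqref{alt}. Then
\[
u(x)=|x|^{-m}v_a(\ln|x|+L)\qquad\text{for some }a\in[0,a_0],\ L\in\R.
\]
If $a=a_0$, then $u=a_0|x|^{-m}$. If $0<a<a_0$, then $L$ can be taken between $0$ and the least period of $v_a$, and $|x|^mu$ has lower limit $a$ and upper limit $\max v_a\in(a,\infty)$ both at the origin and at infinity. If $a=0$ and \eqref{holder} holds, then
\[
\lim_{|x|\to0}|x|^{m-\sqrt\mu}u(x)=\ell e^{\sqrt\mu L},\qquad
\lim_{|x|\to\infty}|x|^{m+\sqrt\mu}u(x)=\ell e^{-\sqrt\mu L}.
\]
\end{theorem}

For $a=0$ the wording differs from \cite{FK2} in two respects. There, $\ell>0$ is asserted under the condition $g(s)\ge\beta s$, which already follows from \eqref{g}. Also, $L$ is taken nonnegative there and the last two limits are stated to be equal. Since dilations shift $L$ arbitrarily, this has to be read after the dilation that makes $L=0$.

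We now compare the argument with earlier ones. For $g(s)=s^p$, radial symmetry is due to Lin \cite{Lin} and the classification to Frank and K\"onig \cite{FK1}. For general $g$, the only proof known to us is that of \cite{FK2}. It obtains symmetry by moving planes for a Kelvin transform with two singular points, which calls for a delicate choice of test functions. Its ODE part relies on arguments from \cite{FK1}, on a blow-up lemma adapted from \cite{GG}, and on van den Berg's energy ordering theorem and energy inequality \cite{vdB}.

Recently K\"onig \cite{K} treated the pure critical power in every order. He too dispenses with the energy, and Lemma \ref{lem:bounds}(c) below corresponds to his Lemmas 2.3 and 2.4. However, he quotes symmetry, boundedness and the removable case from results specific to that power. The extension to Lane--Emden systems in \cite{HJZZ} also concerns pure powers, and it builds on a classification of entire solutions.

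The savings in the present proof come from three places.

First, a single estimate on annuli serves both halves of the proof. It converts \eqref{pde} into an integral equation, to which moving spheres apply on balls away from the singularity, without any regularity theory. It also bounds all positive solutions of \eqref{ode} by one constant, which replaces the blow-up lemma and the energy bounds. The techniques in this step are known. The estimate is an instance of the test function method \cite{MP}, also used in \cite{FK2}, and related integral representations appear in \cite{CDM,NY,Y}. Moving spheres were applied to integral equations in \cite{Li}, to Hardy potentials in \cite{JLX}, and to continuous solutions of weighted power equations by Yang \cite{Y}, which is closest to our Section \ref{sec:spheres}. The use of the Hardy--Littlewood--Sobolev inequality follows Chen, Li and Ou \cite{CLO}.

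Second, we find periodic solutions by asking which of the \emph{derivatives} of $v$ and $m^2v-v''$ vanishes first. When they vanish together, we have half a period. This combines shooting over half a period, as in \cite{PT}, with the alternative used in \cite{SZ} for the components of a Lane--Emden system. It needs no energy, fixed point theorem or prior classification.

Third, both existence and uniqueness of $v_0$ come from the elementary comparison lemma of \cite{BCT,vdB}, which is needed anyway and which we reprove. Uniqueness takes one convexity argument in the tail, in place of energy ordering and an integral identity. Convexity was used earlier to prove uniqueness of homoclinic orbits by Amick and Toland \cite{AT}.

Section \ref{sec:spheres} contains the proof of Theorem \ref{thm:radial}, and Section \ref{sec:ode} those of the remaining statements.

\section{Method of moving spheres}\label{sec:spheres}

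Given $z\ne0$ and $\lambda>0$, let $\SL=\{x:0<|x-z|<\lambda\}$ and
\[
\rho(x)=\frac\lambda{|x-z|},\qquad x^\lambda=z+\rho(x)^2(x-z),\qquad u_\lambda(x)=\rho(x)^{n-4}u(x^\lambda).
\]
Theorem \ref{thm:radial} will follow from a comparison of $u$ with its Kelvin transforms $u_\lambda$.

\begin{theorem}\label{thm:spheres}
Under the assumptions of Theorem \ref{thm:radial}, $u$ has a representative $\R^n\to(0,\infty]$ such that $u\le u_\lambda$ at every point of $\SL$ whenever $0<\lambda<|z|$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:radial} given Theorem \ref{thm:spheres}}

Let $x\neq y$ and $0<|y|\le|x|$. For $s>0$ take $z=x+s(x-y)$ and $\lambda^2=s(s+1)|x-y|^2$. Then $x\in\SL$, $x^\lambda=y$ and
\[
|z|^2-\lambda^2=|x|^2+s(|x|^2-|y|^2)>0.
\]
Hence $u(x)\le(1+1/s)^mu(y)$, and letting $s\to\infty$ gives $u(x)\le u(y)$.\qed

\subsection{An integral estimate and the integral equation}

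Assumption \eqref{alt} is not used in this subsection.

\begin{lemma}\label{lem:annulus}
There is $C=C(n,g)$ such that every positive solution of \eqref{pde} satisfies
\[
\int_{R<|x|<2R}u\le CR^{n-m},\qquad\int_{R<|x|<2R}f\le CR^m\qquad\text{for all }R>0.
\]
\end{lemma}

\begin{proof}
Since $R^mu(R\,\cdot)$ is again a solution, we may take $R=1$. Fix $\eta\in C_c^\infty(\R^n\setminus\{0\})$ with $0\le\eta\le1$ and $\eta=1$ on $\{1\le|x|\le2\}$, and an integer $N\ge4q/(q-1)$. Then $|\Delta^2\eta^N|\le C\eta^{N-4}\le C\eta^{N/q}$, and $u^q\le C(1+f)$ on the support of $\eta$. By H\"older's inequality,
\[
\int f\eta^N=\int u\,\Delta^2\eta^N\le C\Big(\int u^q\eta^N\Big)^{1/q}\le C\Big(1+\int f\eta^N\Big)^{1/q}.
\]
As $q>1$, this bounds $\int f\eta^N$, hence also $\int u^q\eta^N$ and $\int u\eta^N$.
\end{proof}

Let $\Gamma(x)=c_n|x|^{4-n}$, with $c_n>0$, be the fundamental solution of $\Delta^2$.

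\begin{lemma}\label{lem:rep}
Every positive solution of \eqref{pde} satisfies $u=\Gamma*f$ almost everywhere.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\R^n\setminus\{0\})$ and $\Psi=\Gamma*\varphi\geq0$. Then $\Delta^2\Psi=\varphi$ and $|\nabla^j\Psi|\le C_j(1+|x|)^{4-n-j}$. Let $\chi$ be a smooth, radially nonincreasing function equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and put $\chi_R(x)=\chi(x/R)-\chi(Rx)$. For large $R$, the function $\Delta^2(\chi_R\Psi)-\varphi$ is $O(R^4)$ on $\{1/R\le|x|\le2/R\}$, is $O(R^{-n})$ on $\{R\le|x|\le2R\}$, and vanishes elsewhere. By Lemma \ref{lem:annulus},
\[
\int f\chi_R\Psi=\int u\,\Delta^2(\chi_R\Psi)=\int u\varphi+O(R^{-m}).
\]
Monotone convergence and Tonelli's theorem give $\int u\varphi=\int f\Psi=\int(\Gamma*f)\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spheres}}

We use the representative $u=\Gamma*f$ and fix $z\ne0$. For $0<\lambda<|z|$, set $f_\lambda(x)=\rho(x)^{n+4}f(x^\lambda)$ and $E_\lambda=\{x\in\SL:u(x)>u_\lambda(x)\}$. Let $\Lambda$ be the set of $\lambda\in(0,|z|)$ for which $E_\lambda$ has measure zero.

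\emph{Step 1. The kernels.} Let $\Gamma_\lambda(x,y)=\rho(y)^{n-4}\Gamma(x-y^\lambda)$. The identity
\[
\rho(y)^{-2}|x-y^\lambda|^2=|x-y|^2+\lambda^{-2}(\lambda^2-|x-z|^2)(\lambda^2-|y-z|^2)
\]
shows that $\Gamma_\lambda$ is symmetric and that $0<\Gamma_\lambda(x,y)<\Gamma(x-y)$ for $x,y\in\SL$. In $\Gamma*f$, map the exterior of the ball onto $\SL$ by the inversion, whose Jacobian is $\rho^{2n}$. Since $|x^\lambda-y^\lambda|=\rho(x)\rho(y)|x-y|$, we get for every $x\in\SL$
\begin{equation}\label{split}
\begin{aligned}
u(x)&=\int_{\SL}\big(\Gamma(x-y)f(y)+\Gamma_\lambda(x,y)f_\lambda(y)\big)\diff y,\\
u_\lambda(x)&=\int_{\SL}\big(\Gamma_\lambda(x,y)f(y)+\Gamma(x-y)f_\lambda(y)\big)\diff y.
\end{aligned}
\end{equation}
Both are finite for almost every $x$, and then
\begin{equation}\label{diff}
u(x)-u_\lambda(x)=\int_{\SL}\big(\Gamma(x-y)-\Gamma_\lambda(x,y)\big)\big(f(y)-f_\lambda(y)\big)\diff y.
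\end{equation}

\emph{Step 2. The right sides.} For $x\in\SL$ let $\tau=\rho(x)^{-2}<1$ and $d=\tau|x^\lambda|=|x-z+\tau z|$. As $2|z||x-z|=2\sqrt\tau\lambda|z|<(1+\tau)|z|^2$, we have
\[
|x|^2-d^2=(1-\tau)\big(2z\cdot(x-z)+(1+\tau)|z|^2\big)>0.
\]
Since $\theta$ is nonincreasing, it follows that almost everywhere in $\SL$
\begin{equation}\label{flambda}
f_\lambda=u_\lambda^p\,\theta(d^mu_\lambda)\ge u_\lambda^p\,\theta(|x|^mu_\lambda)=|x|^{-\frac{n+4}2}g(|x|^mu_\lambda).
\end{equation}
Off $E_\lambda$ this gives $f_\lambda\ge f$, because $g$ increases. On $E_\lambda$ it gives $f_\lambda\ge(u_\lambda/u)^pf$, again by the monotonicity of $\theta$. As $1-s^p\le p(1-s)$, we conclude that
\begin{equation}\label{lip}
f-f_\lambda\le pV(u-u_\lambda)_+\quad\text{a.e. in }\SL,\qquad\text{where }V:=f/u.
\end{equation}
Note that $V\le g(1)(|x|^{-4}+u^{8/(n-4)})$, so $V\in L^{n/4}_{\rm loc}(\R^n\setminus\{0\})$.

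We now use the Hardy--Littlewood--Sobolev inequality $\|\Gamma*h\|_{2n/(n-4)}\le C\|h\|_{2n/(n+4)}$ \cite[Theorem 4.3]{LL}. Together with \eqref{diff}, \eqref{lip} and H\"older's inequality it yields
\[
\|u-u_\lambda\|_{L^{2n/(n-4)}(E_\lambda)}\le C\|V\|_{L^{n/4}(E_\lambda)}\|u-u_\lambda\|_{L^{2n/(n-4)}(E_\lambda)}.
\]
The left side is finite, since $0<u-u_\lambda\le u$ on $E_\lambda$ and $0\notin\overline{\SL}$. So there is $\epsilon_0=\epsilon_0(n)>0$ such that
\begin{equation}\label{small}
\int_{E_\lambda}V^{n/4}<\epsilon_0\quad\Longrightarrow\quad\lambda\in\Lambda.
\end{equation}

\emph{Step 3. If $\lambda\in\Lambda$, then $u\le u_\lambda$ everywhere and $u<u_\lambda$ almost everywhere in $\SL$.} By \eqref{lip} we have $f\le f_\lambda$ a.e. in $\SL$, and the first claim follows by comparing the integrands in \eqref{split}. The second follows from \eqref{diff}, unless $f=f_\lambda$ and $u=u_\lambda$ a.e. in $\SL$. In that case
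\[
\int_{\R^n}u^{\frac{2n}{n-4}}=\int_{\SL}\Big(u^{\frac{2n}{n-4}}+u_\lambda^{\frac{2n}{n-4}}\Big)=2\int_{\SL}u^{\frac{2n}{n-4}}<\infty.
\]
Moreover, equality holds in \eqref{flambda}, so $\theta$ is constant on some interval, and $g'(s)=p\,g(s)/s$ there. Together these two facts contradict \eqref{alt}.

\emph{Step 4. Conclusion.} By \eqref{small}, $\Lambda$ contains all small $\lambda$. Let $\lambda_j\to\lambda\in(0,|z|)$. We have $u_\lambda(z+y)=\lambda^{4-n}u_1(z+\lambda^{-2}y)$, and $u_1\in L^1_{\rm loc}(\R^n\setminus\{z\})$ by Lemma \ref{lem:annulus}. Dilations act continuously on this space, so along a subsequence $u_{\lambda_j}\to u_\lambda$ a.e. This shows that $\Lambda$ is closed in $(0,|z|)$.

If $\lambda\in\Lambda$, then by Step 3 the indicator functions of $E_{\lambda_j}$ tend to zero a.e. along the subsequence. By dominated convergence and \eqref{small}, some $\lambda_j$ lies in $\Lambda$. Hence $\Lambda$ is also open. Therefore $\Lambda=(0,|z|)$, and Step 3 gives the theorem.\qed

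\section{ODE analysis}\label{sec:ode}

In this section, unless stated otherwise, a \emph{solution} is a positive $C^4$ solution of \eqref{ode} on all of $\R$. Let $F(s)=g(s)-Bs$, so that the equation reads
\begin{equation}\label{convex}
(v''-Av)''=F(v).
\end{equation}
Since $g(s)/s$ increases strictly from $\beta<B$ to $\infty$, the function $F$ has exactly one positive zero $a_0$. It is negative on $(0,a_0)$, and positive and increasing on $(a_0,\infty)$. It is decreasing near $0$, because $F'(0+)=\beta-B<0$.

For $\gamma>0$ let $e_\gamma(t)=e^{-\gamma|t|}/(2\gamma)$. If $y\in C^2(\R)$ and $y,y''$ are bounded, then
\begin{equation}\label{green}
y=e_\gamma*(\gamma^2y-y''),
\end{equation}
since the two sides differ by a bounded element of the kernel of $D^2-\gamma^2$.

\subsection{Proof of Theorem \ref{thm:ode}}

We first draw the consequences of Lemma \ref{lem:annulus} for the ODE.

\begin{lemma}\label{lem:bounds}
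Let $v$ be a solution.
\begin{enumerate}
\item[(a)] $|v^{(j)}|\le C(n,g)$ on $\R$ for $0\le j\le4$.
\item[(b)] $|v'|<mv$ on $\R$.
\item[(c)] Either $v\equiv a_0$ or $\inf v<a_0<\sup v$. If $v$ has a limit at $+\infty$ or $-\infty$, that limit is $0$ or $a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{lem:annulus}, applied to $|x|^{-m}v(\ln|x|)$, gives $\int_I(v+g(v))\le C$ for every interval $I$ of length $\ln2$. Let $y$ solve $y^{(4)}-Ay''+By=g(v)$ with zero Cauchy data at an endpoint of $I$. Variation of constants bounds $y$ in $C^3(I)$. Then $v-y$ is bounded in $L^1(I)$ and lies in the four-dimensional space of solutions of the homogeneous equation, so it is also bounded in $C^3(I)$. The equation now bounds $v^{(4)}$.

(b) By \eqref{green}, $\psi:=m^2v-v''$ equals $e_k*g(v)>0$, and $v=e_m*\psi$. Hence $mv\pm v'=(me_m\pm e_m')*\psi>0$.

(c) If $v-a_0$ does not change sign, then by \eqref{convex} the bounded function $v''-Av$ is convex or concave on $\R$, hence constant. Thus $F(v)\equiv0$ and $v\equiv a_0$. If $v$ tends to a limit $l$, the second derivative of the same bounded function tends to $F(l)$, so $F(l)=0$.
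\end{proof}

Next comes the comparison lemma of \cite{BCT,vdB}, with its usual consequences.

\begin{lemma}\label{lem:comp}
Let $y=v-w$ be the difference of two solutions. If $y(0)=0$, $y'(0)\ge0$, $y''(0)\ge0$ and $y'''(0)\ge m^2y'(0)$, then $y\equiv0$.
\end{lemma}

\begin{proof}
With $\phi=y''-m^2y$ and $Q=\int_0^1g'(w+sy)\diff s>0$ we have
\[
y''=m^2y+\phi,\qquad\phi''=k^2\phi+Qy.
\]
Thus $(y,y',\phi,\phi')$ solves a linear first order system with nonnegative coefficients and nonnegative initial data. By Picard iteration it stays nonnegative for $t\ge0$. So $y$ is nonnegative, convex and bounded on $[0,\infty)$, with $y(0)=0$. It therefore vanishes there, and by ODE uniqueness on $\R$.
\end{proof}

\begin{corollary}\label{cor:shape}
\begin{enumerate}
\item[(a)] Two solutions with the same value and the same derivative at one point coincide.
\item[(b)] A nonconstant solution is even about each of its critical points. Either it is periodic with exactly two critical points per period, or it has a single critical point, its maximum, and tends to $0$ at $\pm\infty$.
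\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let the point be $0$ and let $y$ be the difference. Exchanging the solutions if necessary, we have $y''(0)\ge0$. Reversing time if necessary, we also have $y'''(0)\ge0$. Now apply Lemma \ref{lem:comp}.

(b) If $v'(t_0)=0$, then $v(t)=v(2t_0-t)$ by (a). So any two critical points $t_0<t_1$ yield the period $2(t_1-t_0)$. A nonconstant $v$ has no arbitrarily small periods, so we may take $t_0,t_1$ consecutive, and the first alternative holds.

If there is at most one critical point, then $v$ is monotone near $\pm\infty$. By Lemma \ref{lem:bounds}(c), its limits lie in $\{0,a_0\}$ and $\sup v>a_0$, so the supremum is attained. By evenness, both limits equal $\inf v<a_0$, and hence they are $0$.
\end{proof}

We can now compare different solutions.

\begin{lemma}\label{lem:unique}
Let $v$ and $w$ be nonconstant solutions.
\begin{enumerate}
\item[(a)] If $\inf v<\inf w$, then $\max v>\max w$.
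\item[(b)] If $\inf v=\inf w$, then $w$ is a translate of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary \ref{cor:shape}(b), there is an interval on which $v$ increases strictly through its whole range $v(\R)$. On this interval write $v'=P_v(v)$. The function $P_v$ is continuous on $v(\R)$, positive in the interior, and zero at those endpoints that belong to $v(\R)$. Suppose that $w$ is not a translate of $v$. By Corollary \ref{cor:shape}(a),
\begin{equation}\label{nocross}
P_v-P_w\text{ has no zero on the interval }v(\R)\cap w(\R),
\end{equation}
and by Lemma \ref{lem:bounds}(c) this interval contains a neighborhood of $a_0$.

(a) At $\min w$ we have $P_v>0=P_w$. So $P_v>P_w\ge0$ on the whole interval, which therefore does not contain $\max v$.

(b) If the common infimum $a$ is positive, then $P_v(a)=P_w(a)=0$, contradicting \eqref{nocross}. So let $a=0$. We may assume that $P_v>P_w$. Choose $\delta\in(0,a_0)$ such that $F$ decreases on $(0,\delta]$. Translate the solutions so that both increase on $(-\infty,0]$ and $v(0)=w(0)=\delta$. Then $y=v-w$ has $y(0)=0$ and $y'(0)>0$. The time $\int_s^\delta\mathrm d\sigma/P_v(\sigma)$ that $v$ needs to rise from $s$ to $\delta$ is shorter than the corresponding time for $w$. Hence $v<w<\delta$ on $(-\infty,0)$.

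Consequently $\zeta=y''-Ay$ satisfies $\zeta''=F(v)-F(w)\ge0$ on $(-\infty,0]$. Being convex and bounded there, $\zeta$ is nondecreasing. Its limit at $-\infty$ is also the limit of $y''$, and this is $0$ because $y'$ is bounded. Thus $\zeta(0)\ge0$ and $\zeta'(0)\ge0$, that is,
\[
y''(0)\ge0,\qquad y'''(0)\ge Ay'(0)\ge m^2y'(0).
\]
Lemma \ref{lem:comp} gives $y\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
By Lemma \ref{lem:bounds}(c), $\inf v\le a_0$, with equality exactly for the constant solution $a_0$. For $a<a_0$, uniqueness is Lemma \ref{lem:unique}(b), and the shape of $v_a$ is given by Corollary \ref{cor:shape}(b). Existence is proved in Subsection \ref{sec:exist} and the decay of $v_0$ in Subsection \ref{sec:decay}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:strict} and Theorem \ref{thm:pde}]
By Theorem \ref{thm:radial}, $u$ is radial and nonincreasing, hence locally bounded in $\R^n\setminus\{0\}$. So $v$ solves \eqref{ode} in the sense of distributions with a locally bounded right side. This gives $v\in C^3$, and then $v\in C^4$. By Lemma \ref{lem:bounds}(b), $\partial u/\partial|x|=|x|^{-m-1}(v'-mv)<0$. By Theorem \ref{thm:ode}, $v=v_a(\cdot+L)$, and the remaining assertions are (i)--(iii) with $t=\ln|x|+L$.
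\end{proof}

\subsection{Existence of the periodic and homoclinic solutions}\label{sec:exist}

\begin{lemma}\label{lem:periodic}
For every $a\in(0,a_0)$ there is a periodic solution with minimum $a$.
\end{lemma}

\begin{proof}
Let $b_1=-F(a)/k^2>0$. For $b\in[0,b_1]$, let $v$ solve \eqref{ode} with $(v,v',v'',v''')(0)=(a,0,b,0)$, on the largest interval on which it exists and is positive. Put $\psi=m^2v-v''$, so that $\psi''=k^2\psi-g(v)$. The derivatives $X=v'$ and $Y=\psi'$ satisfy
\begin{equation}\label{XY}
X''=m^2X-Y,\qquad Y''=k^2Y-g'(v)X,
\end{equation}
with $X(0)=Y(0)=0$, $X'(0)=b$ and $Y'(0)=k^2(b_1-b)$. Consider the disjoint sets
\begin{align*}
U_X&=\{b\in[0,b_1]:\text{ for some }t>0,\ X(t)<0\text{ and }Y>0\text{ on }(0,t]\},\\
U_Y&=\{b\in[0,b_1]:\text{ for some }t>0,\ Y(t)<0\text{ and }X>0\text{ on }(0,t]\}.
\end{align*}
For $b=0$ we have $Y'(0)>0=X'(0)$ and $X''(t)=-Y'(0)t+o(t)$, so $0\in U_X$. For $b=b_1$ we have $X'(0)>0=Y'(0)$ and $Y''(t)=-g'(a)X'(0)t+o(t)$, so $b_1\in U_Y$. In particular, $Y'(0)>0$ for all $b\in U_X$, and $X'(0)>0$ for all $b\in U_Y$. Since $(X,Y)$ depends continuously on $b$ in $C^1$ on compact intervals, both sets are open in $[0,b_1]$. By connectedness, some $b\in(0,b_1)$ lies in neither.

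Fix this $b$, and let $(0,T)$ be the largest interval on which $v$ is defined and $X,Y>0$. We claim that $T<\infty$. Otherwise $Z=k^2X+Y=(Av-v'')'$ is positive on $(0,\infty)$, and $Z'=-F(v)$. If the increasing function $v$ ever exceeded $a_0$, then $Z'$ would stay below a negative constant from then on, which is impossible. So $v\le a_0$ and $Z$ is nondecreasing. But then $Av-v''\to\infty$, so $v''\to-\infty$, contradicting $v'>0$.

On $(0,T)$ we have $\psi>\psi(0)>m^2a-b_1=g(a)/k^2>0$. Hence $(m^2v^2-(v')^2)'=2\psi v'>0$, which gives $v'\leq mv$ and $a\le v\le ae^{mT}$. So $g(v)$ stays bounded, $v$ extends beyond $T$, and $X(T)Y(T)=0$.

If $X(T)=0<Y(T)$, then $X'(T)\le0$, and $X''(T)<0$ by \eqref{XY}. This would put $b$ in $U_X$. In the same way, $Y(T)=0<X(T)$ would put $b$ in $U_Y$, since $g'>0$. Thus $X(T)=Y(T)=0$, which means that $v'$ and $v'''$ vanish at $T$ as well as at $0$. The even $2T$-periodic extension of $v|_{[0,T]}$ is the required solution.
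\end{proof}

\begin{lemma}
There is a solution with infimum $0$.
\end{lemma}

\begin{proof}
Normalize the solutions of Lemma \ref{lem:periodic} by $v_a(0)=\max v_a$. By Lemma \ref{lem:bounds}, they are bounded in $C^4(\R)$ and satisfy $v_a(t)\ge a_0e^{-m|t|}$. By the Arzel\`a--Ascoli theorem and the equation, they converge in $C^4_{\rm loc}$ along a sequence $a\to0$ to a positive solution $v$. By Lemma \ref{lem:unique}(a), $v(0)>\max v_a>a_0$ for every $a\in(0,a_0)$. So $v$ is neither constant nor a translate of any such $v_a$, and Lemma \ref{lem:unique}(b) leaves only $\inf v=0$.
\end{proof}

\subsection{Decay of the homoclinic solution}\label{sec:decay}

It remains to prove the decay statements in Theorem \ref{thm:ode}(iii). Let $v=v_0$ and $h(s)=g(s)-\beta s$. Then $h>0$ on $(0,\infty)$, $h(s)=o(s)$ as $s\to0$, and $(D^2-\mu)(D^2-\nu)v=h(v)$. Applying \eqref{green} twice gives
\[
v=G*h(v),\qquad G=e_{\sqrt\mu}*e_{\sqrt\nu}=\frac{e_{\sqrt\mu}-e_{\sqrt\nu}}{\nu-\mu}>0.
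\]
Fix $0<\gamma<\sqrt\mu$ and let $K=\int G(s)e^{\gamma|s|}\diff s<\infty$. For $\delta>0$, the weight $\omega_\delta(t)=e^{-\gamma|t|}+\delta$ satisfies $\omega_\delta(t-s)\le e^{\gamma|s|}\omega_\delta(t)$, so $G*\omega_\delta\le K\omega_\delta$. Since $v\to0$ at $\pm\infty$, there is $C$ such that
\[
h(v(t))\le\frac{v(t)}{2K}+Ce^{-\gamma|t|}\qquad\text{for all }t\in\R.
\]
Therefore the finite number $N_\delta=\sup(v/\omega_\delta)$ obeys $N_\delta\le\frac12N_\delta+CK$. Letting $\delta\to0$, we obtain $v(t)\le2CKe^{-\gamma|t|}$, which is the asserted bound.

If \eqref{holder} holds, choose $\gamma$ with $r\gamma>\sqrt\mu$. Then $e^{\sqrt\mu s}h(v(s))$ is integrable over $\R$. Since $e^{\sqrt\mu t}G(t-s)\le Ce^{\sqrt\mu s}$, dominated convergence gives
\[
\lim_{t\to\infty}e^{\sqrt\mu t}v(t)=\frac1{2\sqrt\mu\,(\nu-\mu)}\int_\R e^{\sqrt\mu s}h(v(s))\diff s\in(0,\infty).
\]
As $v$ is even, the proof of Theorem \ref{thm:ode} is complete.\qed

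\end{document}
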